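\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ep}{\varepsilon}

\title{Integrability of Probe Branes Dynamics\\ in Nonconstant Background Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probe $p$-brane wrapped on $p$ commuting Killing vectors moves like a particle in an effective potential. We ask when this motion has a complete set of meromorphic integrals. First, we prove that it has none if two independent wrapped rotations vanish at a common point, whatever the analytic metric and gauge field are. Then we find all integrable toroidal branes in $AdS_d\times S^N$, for all $p$, $d$ and $N$. They are the strings, the membranes wrapped on a Hopf circle, and one exceptional family of membranes with an integral quartic in the momenta. The obstruction extends to D$p$-branes without worldvolume flux, for arbitrary dilaton and Ramond-Ramond fields. We apply it to anisotropic mirage cosmology.
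\end{abstract}

\section{Introduction}

A $p$-brane is an extended object with $p$ space dimensions. Its tension couples it to the space-time metric, and its charge to a $(p+1)$-form potential. The strings and D-branes in ten dimensions and the membranes in eleven dimensions are the main examples. When the brane is light enough to leave the background unchanged, it is called a probe.

Even a probe obeys nonlinear partial differential equations. They become ordinary ones if the brane is invariant under $p$ isometries, as is well known for minimal submanifolds \cite{HL}. Bozhilov \cite{B1,B2} carried out this reduction for $p$-branes and D$p$-branes in general backgrounds, and asked under which conditions the result can be solved exactly. He found solutions depending on one coordinate, and sufficient conditions for going further.

The question has since been studied mainly for strings. The reduced string is integrable in flat space \cite{Ida} and in $AdS_5\times S^5$ \cite{MHKI}. In a number of other backgrounds, strings have been shown to be non-integrable, case by case \cite{BP,ST,CL}. Less is known for $p\ge2$. Kubiz\v n\'ak and Frolov \cite{KF} observed that such branes usually fail to separate in the canonical coordinates of a rotating black hole, which leaves open the existence of other integrals. Kozaki, Koike and Ishihara \cite{KKI} classified the possible symmetries of membranes in Minkowski space. For toroidal membranes in $AdS_4\times S^7$, Bozhilov \cite{B3} derived the quartic potential for arbitrary windings, and obtained Neumann type systems for special windings and restricted motions.

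In this article we obtain conditions which are {\it necessary}. Theorem~1 holds in arbitrary analytic backgrounds: a brane is not integrable if two of its cycles can shrink at the same point. Theorem~2 gives the necessary and sufficient conditions in $AdS_d\times S^N$. In particular, a toroidal M2-brane in $AdS_4\times S^7$ is integrable exactly when it is a type IIA string in $AdS_4\times CP^3$, and in $AdS_7\times S^4$ it never is. For $d\ge5$ and odd $N$ there is one more integrable family, whose windings lie in the root system $B_2$. Theorem~3 extends Theorem~1 to D$p$-branes.

Our tool is the monodromy method of Ziglin \cite{Z} and Morales-Ruiz and Ramis \cite{MR}, which we adapt to constrained systems. The non-integrability of the flat $x^2y^2$ model, the instability intervals of Lemma~2, and the idea of passing to the leading homogeneous part of a potential are known \cite{Z,Y}. So is the separation of variables used for the Hopf case \cite{W}. To our knowledge, the obstruction in general backgrounds, the classification and the exceptional membranes are new.

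\section{Probe $p$-Branes Dynamics}

Let the $D$-dimensional Lorentzian metric $g$ and the $(p+1)$-form $B$ be real analytic, and invariant under commuting Killing vectors $K_1,\dots,K_p$. These span a $p$-dimensional algebra $\kk$. We consider the embeddings
\[
X(\tau,\xi^i)=\exp(\xi^iK_i)\,x(\tau).
\]
The rotated gauge of \cite{B1} is the case $K_i=\Lambda_i^m\partial_m$, $x^m=\Lambda^m_0\tau$. Here all the $x^M(\tau)$ are left free. The density of the action used in \cite{B1} becomes
\[
L=\frac{|\dot x-\lambda^iK_i|^2}{4\lambda^0}-\lambda^0T^2\det G+\A\cdot\dot x,
\]
where $T>0$ is the tension, $G_{ij}=g(K_i,K_j)$ and $\A=T\,B(\,\cdot\,,K_1,\dots,K_p)$. In coordinates adapted to the $K_i$, all $\xi^i$-derivative terms in the Euler-Lagrange equations vanish, so the brane equations are those of $L$. The Hamiltonian is $\lambda^0H+\lambda^iJ_i$, with commuting constraints
\begin{equation}\label{con}
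H=g^{MN}(P-\A)_M(P-\A)_N+U=0,\qquad J_i=K_i^MP_M=0,
\end{equation}
and $U=T^2\det G$. We take $\lambda^0=1/2$, $\lambda^i=0$. There are $r=D-p-1$ degrees of freedom.

Let $\C$ be the set of real solutions of (\ref{con}) at which the vectors $K_i$ are independent, and so are the differentials $dH,dJ_i$. A {\it complete set of integrals} consists of $r$ functions $F_1,\dots,F_r$ with the following properties on an open dense subset of $\C$. They are holomorphic, their restrictions to $\C$ are independent, and their Poisson brackets with $H$, with the $J_i$ and with one another vanish. Nothing is required off the constraint surface.

The brane is {\it integrable near $x_0$} if it has such a set, meromorphic in a complex neighbourhood of the point $(x_0,P=0)$. This admits all integrals which are polynomial or rational in the momenta, of any degree, with coefficients meromorphic near $x_0$. They may depend on the time coordinate.

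\subsection{Monodromy Conditions}

Let $\Gamma$ be a complex trajectory. By a {\it block} we mean an equation $\delta''=V\delta$ whose solutions form an invariant symplectic plane of the variational equation along $\Gamma$, tangent to the constraints. We call a group of $2\times2$ matrices {\it large} if its Zariski closure contains $SL(2,\mathbb C)$.

\begin{lemma}
Let the symplectic form and the commuting constraints $\phi_0,\dots,\phi_p$ depend holomorphically on a parameter $\ep$. Let $\Gamma$ be a trajectory of $\phi_0$ at $\ep=0$, on which the $\phi_i$ vanish and the $d\phi_i$ are independent. Let $\hat\C$ be the connected component, containing $\Gamma$, of the set where these two conditions hold, with $\ep$ free. Suppose that $F_1,\dots,F_r$ are meromorphic on $\hat\C$, constant along the flows of the $\phi_i$, and in involution, and that $F_1,\dots,F_r,\ep$ are independent. Then no block along $\Gamma$ has large monodromy group.
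\end{lemma}

\begin{proof}
The flows of the constraints foliate $\hat\C$. Take a small transversal through a point of $\Gamma$, with coordinates $(\zeta,\ep)$, $\zeta\in\mathbb C^{2r}$. Its slices $\ep=const$ are symplectic. Following the leaves around a loop in $\Gamma$ gives a map of the transversal which preserves the $F_a$. Put $\ep=\eta^2$. The linear part of this map is then $(\zeta,\eta)\mapsto(M\zeta,\eta)$, where $M$ is the monodromy of the variational equation, restricted to the constraints and taken modulo their flows.

Ziglin's lemma \cite{Z} states: given $s$ functionally independent meromorphic germs, there are $s$ polynomials in them whose lowest order homogeneous terms are independent rational functions. Apply it to $F_1,\dots,F_r,\eta$. The resulting $r+1$ rational functions are invariant under every $M$. They commute for the constant Poisson bracket at the origin, as the lowest order terms of the brackets show. For generic $\eta$, $r$ of them are independent as functions of $\zeta$.

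The Lie algebra of the Zariski closure of the monodromy group consists of linear Hamiltonian fields preserving these $r$ functions. Such fields are tangent to the Lagrangian level sets, so their Hamiltonians commute, and the algebra is abelian. A block is symplectic, so it injects into the $\zeta$-space. Hence the closure of its group cannot contain $SL(2,\mathbb C)$.
\end{proof}

We use two remarks throughout. First, if $\hat\C$ contains a point of $\C$, a complete set of integrals satisfies the hypotheses of the lemma. Indeed, the real points form a totally real submanifold of full dimension, and we may continue analytically.

Second, each of our trajectories lies over an algebraic curve, and a point of the curve fixes the point of $\Gamma$ up to a time translation. Commutators of loops on the curve therefore lift to closed loops on $\Gamma$. The commutator subgroup of a large group is large, and so is any subgroup of finite index. It is thus enough to check largeness on the curve, or on a curve which it covers finitely.

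\begin{lemma}
Let $k\ge2$, $kQ'^2+Q^{2k}=1$ and $Q(0)=0$. If $\lambda<0$ or $1<\lambda<2k-1$, the equation $\delta''+\lambda Q^{2k-2}\delta=0$ has large monodromy group. This persists under small changes of the polynomials defining the curve and the coefficient.
\end{lemma}

\begin{proof}
Let $Q$ increase to its maximum on $[0,\omega]$. The coefficient is even and has period $2\omega$. Let $\delta_1$, $\delta_2$ be the normalized even and odd solutions. Both diagonal entries of the period matrix equal $2\delta_1(\omega)\delta_2'(\omega)-1$ \cite{MW}. For $\lambda<0$ this exceeds $1$, by convexity.

For $\lambda=2k-1$, $\delta_1$ is proportional to $Q'$, which first vanishes at $\omega$. So for $1<\lambda<2k-1$, Sturm's theorems give $\delta_1>0$ and $\delta_2>0$ on $(0,\omega]$. Then
\[
(Q\delta_2'-Q'\delta_2)'=(1-\lambda)Q^{2k-1}\delta_2<0
\]
implies $\delta_2'(\omega)<0$, and the diagonal entries are less than $-1$.

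In both cases the monodromy $M_1$ of the real loop is hyperbolic, with eigenvectors $(1,\pm m)$, $m>0$. For $\rho=e^{i\pi/k}$ we have $Q(\rho s)=\rho Q(s)$, and the equation is invariant under $s\to\rho s$. The rotated loop thus has hyperbolic monodromy $M_2$ with eigenvectors $(1,\pm m/\rho)$. Hence $M_1$ and $M_2$ have no common eigenvector, and these properties are open. The closure of the group contains two tori with no common invariant line. They generate $SL(2,\mathbb C)$, because its proper connected subgroups are triangular.
\end{proof}

\begin{lemma}
Let $c'^2=f(c)$ and $\delta''=V(c)\delta$, where
\[
f=-c^4+f_3c^3+f_2c^2+f_1c+f_0,\qquad V=-\tfrac34c^2+V_1c+V_0 .
\]
Suppose that $f$ has at most double roots, and that any sum of exponents, one taken at each double root, has real part greater than $-3/2$. Then the monodromy group is large unless
\begin{equation}\label{log}
V_1\left(V_1-\tfrac12f_3\right)+V_0-\tfrac14f_2=0 .
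\end{equation}
\end{lemma}

\begin{proof}
The equation $f\delta_{cc}+\frac12f_c\delta_c=V\delta$ is Fuchsian, and its monodromy matrices have determinant $\pm1$. The exponents at a simple root are $0$ and $1/2$. At infinity, $\delta\sim c^{1/2}$ or $c^{-3/2}$. Substituting $\delta=c^{1/2}(1+d_1/c+d_2/c^2+\dots)$ gives $d_1=V_1-f_3/2$ at first order and (\ref{log}) at second order.

If (\ref{log}) fails, there is a logarithm at infinity, and the identity component of the closure contains a nontrivial unipotent element. If this component is not $SL(2,\mathbb C)$, it has exactly one invariant line, which the whole group preserves. The line is spanned by the solution $\delta\sim c^{-3/2}$. This solution must then be a polynomial times $\prod_e(c-e)^{m_e}$, where $m_e$ is an exponent at the root $e$. Since ${\rm Re}\sum m_e>-3/2$, it cannot decay so fast.
\end{proof}

\subsection{General Backgrounds}

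Suppose that the elements of $\kk$ which vanish at a point $x_0$ form a space of dimension $k\ge2$, with basis $K_1,\dots,K_k$. Suppose also that they are rotations, i.e. that their linear parts fix a common timelike vector. Let $E_0$ be the subspace of the tangent space which they fix. By commutativity, it contains the span $E_1$ of $K_{k+1}(x_0),\dots,K_p(x_0)$. We assume that
\begin{equation}\label{hyp}
E_1\ \mbox{is spacelike or zero,}\quad\mbox{or}\quad E_1\ \mbox{is timelike and}\ E_1\ne E_0 .
\end{equation}
The second possibility covers stationary branes, for which $\tau$ is a space coordinate.

In normal coordinates at $x_0$, the vectors $K_1,\dots,K_k$ are linear. They rotate orthogonal planes, with complex coordinates $z_j$ and weights $v_j\in\mathbb R^k$. The weights span $\mathbb R^k$, since a Killing vector is determined by its value and first derivative at a point. Put $y_j=|z_j|^2$.

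The upper $k\times k$ block of $G$ is $\sum_jv_jv_j^Ty_j+O(x^3)$. The mixed block is $O(x^2)$, because the planes are orthogonal to $E_0$. The Cauchy-Binet formula gives
\begin{equation}\label{U0}
U=U_0+O(x^{2k+1}),\qquad U_0=\gamma\sum_{|I|=k}\det(v_j)_{j\in I}^2\prod_{j\in I}y_j ,
\end{equation}
where $\gamma>0$ in the first case of (\ref{hyp}) and $\gamma<0$ in the second. By invariance, $d\A$ is $\pm T\,dB$ contracted with all the $K_i$. Therefore
\begin{equation}\label{A0}
\A(x_0)=0,\qquad d\A=O(x^k).
\end{equation}
From now on we use only (\ref{U0}), (\ref{A0}) and the invariance of $g$, $\A$ and $U$. Since $d(\A\cdot K_i)=-\iota_{K_i}d\A$, the function $\A\cdot K_i$ is $O(x^{k+2})$ for $i\le k$, and $O(x^{k+1})$ for $i>k$.

Now we look at small branes near $x_0$, by setting
\[
x=\ep X,\qquad P=\A(x)+\ep^k\Pi .
\]
Divide the symplectic form by $\ep^{k+1}$ and $H$ by $2\ep^{2k}$. Divide $J_i$ by $\ep^{k+1}$ for $i\le k$, and by $\ep^k$ for $i>k$. All these objects then extend holomorphically to $\ep=0$. There the form is $d\Pi\wedge dX$, and the constraints are
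\[
\tfrac12(\Pi^2+U_0),\qquad \Pi\cdot K_i(X)\quad(i\le k),\qquad \Pi\cdot K_i(x_0)\quad(i>k).
\]
A function meromorphic near $(x_0,0)$ becomes meromorphic on an open set containing the {\it whole} space $\ep=0$.

Number the planes so that $v_1,\dots,v_k$ are independent, and put $C=\gamma\det(v_1,\dots,v_k)^2$. By (\ref{hyp}), there is a real vector $n\in E_0$, orthogonal to $E_1$, with $n^2=-C$. The limiting system has the solution whose $E_0$ component is $n\tau$ and
\[
z_1=\dots=z_k=q(\tau),\qquad k\dot q^2=C(1-q^{2k}),
\]
with the other $z_j$ zero. Here and below, such a formula gives the first Cartesian coordinate of the plane, and the second one vanishes. All the constraints are satisfied.

Their flows are independent along this solution. The first moves it along $n$. The next $k$ turn the nonzero pairs $(q,\dot q)$ with independent weights, and the rest translate along $E_1$. The point $q=1$, $\dot q=0$ is real and has $U_0\ne0$. By the implicit function theorem, $\hat\C$ contains points of $\C$ with small $\ep>0$.

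On the chosen planes, $U_0=Cy_1\cdots y_k$. The variations $\delta z_1=-\delta z_2=\delta$ decouple and form the block
\[
\ddot\delta=Cq^{2k-2}\delta .
\]
In the time $\sqrt C\,\tau$ this is the equation of Lemma~2 with $\lambda=-1$. Lemma~1 now gives our first result.

\begin{theorem}
Let the elements of $\kk$ vanishing at $x_0$ be rotations and form a space of dimension at least two, and let {\rm(\ref{hyp})} hold. Then the $p$-brane is not integrable near $x_0$, for any invariant analytic metric and $(p+1)$-form potential.
\end{theorem}

No field equations, stationarity or further symmetry have been assumed. We give two examples.

Let the space-time be $\mathbb R\times\Sigma$, with $\Sigma$ compact and of nonzero Euler characteristic. Let $\kk$ lie in the algebra of a torus acting on $\Sigma$ by symmetries of the background. The torus has a fixed point, and by averaging it fixes a timelike vector there. So $k=p$, and no such brane with $p\ge2$ is integrable near that point.

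For the Myers-Perry black holes, let $\kk$ be spanned by combinations of the time translation and the commuting rotations, as in \cite{KF}. For even $D$, all the rotations vanish on the axis. For odd $D$, all but one vanish on a suitable circle. At large radius $E_1$ is not null, and the radial direction lies in $E_0$ but not in $E_1$. Thus every such brane with $p\ge3$ ($D$ even) or $p\ge4$ ($D$ odd) is non-integrable. If only rotations are wrapped, the bounds are $p\ge2$ and $p\ge3$.

\subsection{Necessary Conditions in $AdS_d\times S^N$}

Let the sphere have radius $1$ and $AdS_d$ radius $\ell$, with $d\ge2$, $N\ge1$. We use embedding coordinates with $\langle z,z\rangle=1$ and $\langle Y,Y\rangle=-1$. We call the brane {\it toroidal} if $\kk$ consists of commuting spatial rotations in $so(d-1)\oplus so(N+1)$, with arbitrary real windings. We take $\A=0$. In this background, {\it integrable} means that there is a complete set of integrals meromorphic on the complexified phase space of the two quadrics.

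Consider the centre of $AdS_d$. If $N$ is even, $\kk$ fixes a point of the sphere, so $k=p$. If $N$ is odd, $k\ge p-1$ on a coordinate circle. Theorem~1 therefore excludes $p\ge3$, and also $p=2$ with $N$ even. It remains to study $p=2$, $N=2n-1$.

Let $z_j$, $j=1,\dots,n$, be the planes of the sphere, rotated with weights $v_j\in\kk^*$. Let $w_\alpha$ be the rotated planes of $AdS_d$, with weights $v_\alpha/\ell\ne0$. The remaining components of $Y$, which include the time plane, are denoted by $Z$. Put $y_j=|z_j|^2$, $y_\alpha=|w_\alpha|^2$. With $a,b$ running over all the planes,
\[
U=\sum_{a<b}\Delta_{ab}^2\,y_ay_b,\qquad \Delta_{ab}=T\det(v_a,v_b).
\]
Writing $U_a=\partial U/\partial y_a$, we have the equations of motion
\begin{align*}
&\ddot z_j=-(U_j+\mu)z_j, &&\mu=\langle\dot z,\dot z\rangle-\textstyle\sum_jy_jU_j,\\
&\ell^2\ddot w_\alpha=(\nu-U_\alpha)w_\alpha,\quad \ell^2\ddot Z=\nu Z, &&\nu=\ell^2\langle\dot Y,\dot Y\rangle-\textstyle\sum_\alpha y_\alpha U_\alpha,
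\end{align*}
and the constraint $\ell^2\langle\dot Y,\dot Y\rangle+\langle\dot z,\dot z\rangle+U=0$.

We assume integrability and apply Lemma~1, without parameter, to three solutions. In each of them the motion inside every rotated plane is radial, so $J_i=0$. Two planes with independent weights have nonzero phase space coordinates, and the flow of $H$ is not a rotation of the planes. Hence the constraints are independent. Since $U$ is even in every Cartesian coordinate, varying a coordinate which vanishes on the solution gives a block.

\medskip
{\it Pulsation in $AdS_d$.} Fix $\alpha$, and number the planes of the sphere so that $A=\Delta_{\alpha1}^2$ is the largest of the $\Delta^2_{\alpha j}$. Suppose $A>0$. Take $z_1=1$, $w_\alpha=q$, with $Z$ in the time plane. In the time $\tau/\ell$ we find $\nu=-2Aq^2$ and
\[
q'^2=E^2-Aq^2(1+q^2),
\]
where $E\ne0$ is the angular momentum in the time plane. The values of $q,q',E$ fix $(Z,Z')$ up to a rotation of that plane. The blocks for $z_j$ and $w_\beta$ are
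\begin{align*}
\delta''+\ell^2\left[\Delta_{1j}^2+(\Delta_{\alpha j}^2-A)q^2\right]\delta&=0,\\
\delta''+\left[\Delta_{\beta1}^2+(2A+\Delta_{\alpha\beta}^2)q^2\right]\delta&=0 .
\end{align*}
Put $E^2=A\Lambda^4$, $q=\Lambda Q$, and multiply the time by $\Lambda\sqrt{2A}$. For large $\Lambda$ we obtain small perturbations of the equation of Lemma~2, with $k=2$ and, respectively,
\[
\lambda=\frac{\ell^2(\Delta_{\alpha j}^2-A)}{2A},\qquad \lambda=1+\frac{\Delta_{\alpha\beta}^2}{2A}.
\]
The first value cannot be negative, and the second cannot lie in $(1,3)$. Therefore
\begin{gather}
\Delta_{\alpha j}^2=A_\alpha\quad\mbox{is independent of }j,\label{n1}\\
4A_\alpha\le\Delta_{\alpha\beta}^2\quad\mbox{whenever }\Delta_{\alpha\beta}\ne0 .\label{n2}
\end{gather}
Both statements are trivially true when $A=0$.

\medskip
{\it Motion at $Z=0$.} Let $\Delta=\Delta_{\alpha\beta}\ne0$, and put $a=A_\alpha/\Delta^2$, $b=A_\beta/\Delta^2$. We use the complex solution
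\[
z_1=1,\qquad Z=0,\qquad w_\alpha=i\cos\theta,\qquad w_\beta=i\sin\theta .
\]
We must check that it lies in the same component as $\C$. Over the connected set of complex points where $K_1,K_2$ are independent, $J_i=0$ defines a vector bundle of rank $D-2\ge4$. The equation $H=0$ cuts a proper quadric in every fibre, and an irreducible one in the generic fibre. So this part of the constraint variety is irreducible, and its regular points form a connected set. It contains $\C$ and the generic points of our solution.

Let $c=\cos2\theta$ and use the time $i|\Delta|\tau/\ell$. The constraint gives $\theta'^2=-U/\Delta^2$, where
\[
U/\Delta^2=-\tfrac12(a+b)-\tfrac12(a-b)c+\tfrac14(1-c^2).
\]
The block for a component of $Z$ has $V=-\nu/\Delta^2$. It is of the form in Lemma~3, with
\begin{align*}
f&=(1-c^2)\left[c^2+2(a-b)c+2(a+b)-1\right],\\
V&=-\tfrac34c^2-(a-b)c+\tfrac34-(a+b).
\end{align*}
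Here $V_1=f_3/2$, and (\ref{log}) reads $a+b=1/2$.

By (\ref{n2}), $a,b\le1/4$. Suppose $a+b<1/2$. The square bracket then has distinct roots. It vanishes at $c=1$ only if $a=0$, and at $c=-1$ only if $b=0$. Since $V(1)=-2a$ and $V(-1)=-2b$, the exponents at any double root of $f$ are zero. Lemma~3 gives a contradiction. Hence $a=b=1/4$, that is
\begin{equation}\label{n3}
4A_\alpha=4A_\beta=\Delta_{\alpha\beta}^2\quad\mbox{whenever }\Delta_{\alpha\beta}\ne0 .
\end{equation}

\medskip
{\it Motion on a great circle.} Let $\Delta=\Delta_{ij}\ne0$. Take $Y$ rotating uniformly in the time plane, and $z_i=\cos\theta$, $z_j=\sin\theta$. Choose the energy so that $\dot\theta^2+U=\Delta^2/4$. In the time $|\Delta|\tau$, with $c=\cos2\theta$, we have $\theta'^2=c^2/4$ and $\mu/\Delta^2=\frac34c^2-\frac12$. The block for a third plane $z_l$ has
\[
f=c^2(1-c^2),\qquad V=-\tfrac34c^2-\tfrac12(a-b)c+\tfrac12(1-a-b),
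\]
where now $a=\Delta_{il}^2/\Delta^2$ and $b=\Delta_{jl}^2/\Delta^2$. The exponents at the double root are $\pm\sqrt{V_0}$, with $V_0\le1/2$, so Lemma~3 applies. Condition (\ref{log}) is $(a-b)^2-2(a+b)+1=0$, which factorizes into
\begin{equation}\label{n4}
\Delta_{ij}=\pm\Delta_{il}\pm\Delta_{jl}\quad\mbox{for some choice of signs.}
\end{equation}

\medskip
These conditions are unaffected by a change of basis in $\kk$. We solve them according to the span of the $v_\alpha$.

If there are no $v_\alpha$, the $v_j$ span $\kk^*$, and we may take $v_1=(1,0)$, $v_2=(0,1)$. By (\ref{n4}), each $v_l=(s,t)$ satisfies $s+t=\pm1$ or $s-t=\pm1$. We claim that one of these alternatives holds for all $l$. Otherwise, up to sign, there are weights
\[
v_l=(1-s,s),\qquad v_m=(1-t,-t),\qquad s,t\notin\{0,1\}.
\]
For the triple $(1,l,m)$, (\ref{n4}) gives $s+t-2st=\pm s\pm t$, which leaves only $s+t=st$. The triple $(2,l,m)$ gives the same relation for $1-s$ and $1-t$, that is $st=1$. These two equations have no real solution. So some $K\in\kk$ has $v_j(K)=\pm1$ for all $j$.

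If the $v_\alpha$ span a line, let $K\ne0$ be annihilated by them. By (\ref{n1}), all the $|v_j(K)|$ are equal. They are nonzero, because the weights together span $\kk^*$.

If the $v_\alpha$ span $\kk^*$, take two of them to be $(1,1)$ and $(1,-1)$. By (\ref{n3}), each $v_j=(s,t)$ has $|s+t|=|s-t|=1$, so it is $\pm(1,0)$ or $\pm(0,1)$. Consider another weight $v_\gamma$. If it were parallel to neither of the first two, (\ref{n3}) would make it $\pm(2,0)$ or $\pm(0,2)$. Then $A_\gamma$ would be $0$ or $4T^2$, whereas (\ref{n3}) requires $T^2$. So $v_\gamma$ is parallel to one of the two, and by (\ref{n3}) equal to it up to sign.

Only two types of membranes are left:
\begin{enumerate}
\item[(i)] {\it Hopf type.} Some $K\in\kk$ has $v_j(K)=\pm1$ for all $j$, and $v_\alpha(K)=0$ for all $\alpha$.
\item[(ii)] {\it $B_2$ type.} In a suitable basis, every $v_j$ is $\pm(1,0)$ or $\pm(0,1)$, and every $v_\alpha$ is $\pm(1,1)$ or $\pm(1,-1)$, with both of the last two directions present.
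\end{enumerate}

\subsection{Exact Solutions in $AdS_d\times S^N$}

For both types, (\ref{n1}) holds and $\sum y_j=1$, so $H=H_S+H_{AdS}$ splits. Also, some element of $\kk$ acts on the sphere as a Hopf vector. After orienting the planes suitably, we can write $\Delta_{ij}=b_j-b_i$, and
\[
U_S=\sum_jb_j^2y_j-\Big(\sum_jb_jy_j\Big)^2 .
\]
This potential belongs to the separable Neumann hierarchy \cite{W}. We give the formulas for arbitrary angular momenta and coinciding $b_j$.

Collect the planes with equal $b_j$ into $m$ groups, with distinct values $b_s$ and squared radii $\eta_s$. The potential is invariant under the orthogonal group of each. A group of real dimension $d_s$ thus supplies $d_s-1$ commuting integrals: the angular momenta of its planes and the nested quadratic Casimirs. Call the largest Casimir $C_s$. If $m>1$, introduce coordinates $x_1,\dots,x_{m-1}$ by
\[
\sum_s\frac{\eta_s}{x-b_s}=\frac{\Theta(x)}{\PP(x)},\qquad
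\Theta=\prod_l(x-x_l),\qquad \PP=\prod_s(x-b_s).
\]
The radial metric is $-\sum_l\Theta'(x_l)dx_l^2/4\PP(x_l)$. The partial fraction expansions of $\PP/\Theta$ and $1/\Theta$ give
\[
U_S=-\sum_l\frac{\PP(x_l)}{\Theta'(x_l)},\qquad
\frac1{\eta_s}=\sum_l\frac{\PP'(b_s)}{(b_s-x_l)\Theta'(x_l)} .
\]
Therefore $H_S=\sum_lS_l/\Theta'(x_l)$, where
\[
S_l=-\PP(x_l)(4p_l^2+1)+\sum_s\frac{C_s\PP'(b_s)}{b_s-x_l}.
\]
Let $S(x)$ be the polynomial of degree $m-2$ with $S(x_l)=S_l$. By St\"ackel's theorem its coefficients commute, and the leading one is $H_S$. They are symmetric in the pairs $(x_l,p_l)$, hence rational in the embedding variables. This makes $N$ integrals on the sphere in all. The {\it general} radial motion is given by
\begin{gather}
\sum_l\int^{x_l}\frac{x^e\,dx}{2\sqrt{R(x)}}=\delta_{e,m-2}\,\tau+const,\qquad e=0,\dots,m-2,\label{abel}\\
R(x)=\PP(x)\Big[\sum_s\frac{C_s\PP'(b_s)}{b_s-x}-S(x)-\PP(x)\Big],\nonumber
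\end{gather}
and the angles follow by quadratures.

The Neumann potential separates in the same coordinates, since
\[
\sum_sb_s\eta_s=\sum_sb_s-\sum_l\frac{x_l^{m-1}}{\Theta'(x_l)} .
\]
The same is true on $AdS_d$, where $\eta_s=-\langle Y_s,Y_s\rangle$. This takes care of $U_{AdS}=\sum A_\alpha y_\alpha$ for type (i). It also takes care of both factors for $p=1$, a known case \cite{MHKI}.

We now have $D$ commuting integrals, and $H$, $J_i$ are linear combinations of them. In the separated coordinates, their Jacobian with respect to the momenta is a nonzero function of position times the product of the non-ignorable momenta. These momenta are free on $\C$, because $H=0$ only fixes the energy and $J_i=0$ only restricts the angular momenta. So $r$ of the integrals form a complete set.

\medskip
For type (ii), collect the planes of $AdS_d$ with the two directions of weight into real vectors $w$ and $\tilde w$. Put $y=|w|^2$, $\tilde y=|\tilde w|^2$. Then
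\[
U_{AdS}=A(y+\tilde y+4y\tilde y).
\]
The orthogonal groups of $w$, $\tilde w$ and $Z$ supply $d-2$ commuting integrals. Together with $H_{AdS}$, this is one too few. The missing integral is a curved analogue of that for the $1{:}6{:}1$ quartic potential in the plane \cite{H}. We derive it directly, without claiming that the mechanical system itself is new.

Use the time $\tau/\ell$ and the product $(\,\cdot\,,\cdot\,)=-\langle\,\cdot\,,\cdot\,\rangle$ on the $Z$-space, so that $\rho\equiv(Z,Z)=1+y+\tilde y$. Let $a$ and $b$ label the components of $w$ and $\tilde w$. Define
\[
L_a=w_aZ'-w_a'Z,\qquad \chi=yw'-\tfrac12y'w,\qquad h=y\rho'-y'\rho,
\]
together with $M=\sum_a(L_a,L_a)$ and the conserved Casimir $C=\chi\cdot w'$. Quantities with a tilde are defined likewise. The equations of motion give
\[
L_a'=A(1+4\tilde y)w_aZ,\qquad \tilde L_b'=A(1+4y)\tilde w_bZ .
\]
Using $(Z,L_a)=\frac12w_a\rho'-w_a'\rho$, we find for $I_{ab}=(L_a,\tilde L_b)+A\rho\,w_a\tilde w_b$ that
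\[
I_{ab}'=-4A\rho\,(\chi_a\tilde w_b+w_a\tilde\chi_b).
\]
Now $\chi\cdot w=0$, $\chi\cdot L=-CZ$ and $(Z,\tilde w\cdot\tilde L)=\tilde h/2$. Hence $\sum I_{ab}\chi_a\tilde w_b=-C\tilde h/2$, and
\[
\Big(\sum I_{ab}^2\Big)'=4A\rho\,(C\tilde h+\tilde Ch).
\]
The right side is a total derivative. Indeed, $h+\tilde h=-\rho'$. Also $M'=A(1+4\tilde y)h$ and $\tilde M'=A(1+4y)\tilde h$, which give
\[
\big[M-\tilde M-A\rho(y-\tilde y)\big]'=2A\rho\,(h-\tilde h).
\]
It follows that
\begin{equation}\label{quartic}
\mathcal I=\sum_{a,b}I_{ab}^2+A(C+\tilde C)\rho^2+(C-\tilde C)\big[M-\tilde M-A\rho(y-\tilde y)\big]
\end{equation}
is conserved. It is invariant under the three orthogonal groups, so it commutes with all the other integrals.

For independence, the only new factor in the Jacobian is that of $(H_{AdS},\mathcal I)$ with respect to the radial momenta $\pi,\tilde\pi$ of $w,\tilde w$, at fixed Casimirs. Take the points of $\C$ with the sphere part at rest, $C=\tilde C=0$, and small $w,\tilde w$. Up to constant factors, the two functions tend there to $\pi^2+\tilde\pi^2-E^2$ and $\pi^2\tilde\pi^2$, which are independent. By the irreducibility shown above, the factor is nonzero on an open dense subset of $\C$. We have proved the following.

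\begin{theorem}
A toroidal $p$-brane in $AdS_d\times S^N$ with $\A=0$ is integrable if and only if $p=1$, or $p=2$, $N$ is odd, and the windings are of type {\rm(i)} or {\rm(ii)}. In these cases the integrals can be chosen rational.
\end{theorem}

For the M2-brane in $AdS_4\times S^7$, there is only one rotation plane in $AdS_4$. So $\A=0$ automatically, and type (ii) cannot occur. A membrane of type (i) wraps a Hopf circle, and is a type IIA string in $AdS_4\times CP^3$ \cite{DHIS}, where the sigma model is known to be integrable \cite{AF}. Theorem~2 shows that {\it no other} choice of windings in the system of \cite{B3} is integrable. In $AdS_7\times S^4$, Theorem~1 excludes every toroidal M2-brane, with the three-form coupling included.

Type (ii) occurs in the eleven-dimensional background $AdS_5\times CP^2\times T^2$ \cite{DLP}. Take $T^2$ rectangular, let one of its circles be the sphere, and choose $v_1=(1,0)$, $v_\alpha=(1,\pm1)$. Then $K_2$ is tangent to $AdS_5$, along which the three-form has no components, so $\A=0$. The remaining directions carry the integrable geodesic flow of $CP^2\times S^1$.

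Theorem~2 also shows that Theorem~1 is sharp. The integrable membranes have points with $k=1$. On the other hand, membranes with generic weights on $S^5$ have $k\le1$ everywhere and are not integrable.

\section{Probe D$p$-Branes Dynamics}

We take the Dirac-Born-Infeld action with all the Ramond-Ramond couplings,
\[
S=-T\int d^{p+1}\xi\;e^{-\Phi}\sqrt{-\det(G_{mn}+\F_{mn})}+T\int C\wedge e^{\F},
\]
where $\F=b+2\pi\alpha'F$. The metric, the dilaton $\Phi$ and the potentials $b$, $C$ are invariant and analytic, but otherwise arbitrary. In particular, the dilaton need not be constant, as it is in \cite{B1}.

The worldvolume gauge field depends only on $\tau$, so $F_{ij}=0$ and $\F_{ij}=b_{ij}\equiv b(K_i,K_j)$. The Wess-Zumino density has the form $\A\cdot\dot x+\W^i\F_{0i}$. Each term of $\A$ or $\W^i$ is a Ramond-Ramond potential contracted with some of the $K_j$, multiplied by factors $b_{jl}$. Every $K_j$ occurs exactly once in it, except that $K_i$ is absent from $\W^i$.

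By the Schur complement formula, $\det(G_{mn}+\F_{mn})/\det(G_{ij}+b_{ij})$ is the stationary value in $\lambda^i,\kappa^i$ of
\[
\Xi=|\dot x-\lambda^iK_i|^2-\kappa^i\kappa^jG_{ij}+2\kappa^i(\F_{0i}-\lambda^jb_{ji}).
\]
This is seen at once in the variables $\lambda^i\pm\kappa^i$. An equivalent Lagrangian is therefore (compare \cite{B1,BT})
\[
L=\frac{\Xi}{4\lambda^0}-\lambda^0T^2e^{-2\Phi}\det(G_{ij}+b_{ij})+\A\cdot\dot x+\W^i\F_{0i}.
\]
The electric displacement $\kappa^i/2\lambda^0+\W^i$ is conserved, and we set it to zero. The terms with $\F_{0i}$ then cancel. The Wess-Zumino density vanishes when $\dot x=K_j$ and $F=0$, which gives $\A\cdot K_j+b_{ji}\W^i=0$. With this identity, the Legendre transform leads again to the constraints (\ref{con}), where now
\[
U=T^2e^{-2\Phi}\det(G_{ij}+b_{ij})+G_{ij}\W^i\W^j .
\]

It remains to verify (\ref{U0}) and (\ref{A0}), in the first case of (\ref{hyp}). Contract an invariant form with some of the $K_i$, of which $s\ge1$ vanish at $x_0$. The result is $O(x^s)$. So is its exterior derivative, since $d$ anticommutes with these contractions. If the result is a function, it is therefore $O(x^{s+1})$.

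Thus $b_{ij}=O(x^3)$ for $i,j\le k$, and $b_{ij}=O(x^2)$ for $i\le k<j$. So $b$ affects the leading term of the determinant only through the block $i,j>k$ at $x_0$. The determinant of that block is positive, because its symmetric part is positive definite.

Next, $\W^i=O(x^k)$ for $i\le k$, and $\W^i=O(x^{k+1})$ for $i>k$. Hence $G_{ij}\W^i\W^j=O(x^{2k+2})$, and (\ref{U0}) holds with $\gamma>0$.

Finally, consider a term of $\A$. If one of its factors $b_{jl}$ contains a vanishing vector, the term is $O(x^{k+1})$. Otherwise all $k$ of these vectors are contracted with $C$, and both the term and its exterior derivative are $O(x^k)$. This gives (\ref{A0}). The proof of Theorem~1 now applies unchanged.

\begin{theorem}
Under the hypotheses of Theorem~1, with $E_1$ spacelike or zero, a D$p$-brane with $F_{ij}=0$ and zero electric displacement is not integrable near $x_0$. This holds for any invariant analytic metric, dilaton, and Neveu-Schwarz and Ramond-Ramond potentials.
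\end{theorem}

\section{Application to Mirage Cosmology}

In mirage cosmology \cite{KK}, the motion of a probe brane is read as the evolution of a universe living on it. For the branes above with $b=0$ and $\W^i=0$, the constraints give $G_{00}=-U$ and $G_{0i}=0$. The induced metric is
\[
ds^2=-d\eta^2+G_{ij}\big(x(\tau)\big)\,d\xi^id\xi^j,\qquad d\eta=\sqrt U\,d\tau .
\]
This is a homogeneous and in general anisotropic cosmology, of Bianchi type I for $p=3$. Models of this kind were proposed in \cite{B1} as an application of the exact solutions.

Consider a D3-brane in $AdS_5\times X_5$, where $X_5$ is $S^5$ or any other compact toric Sasaki-Einstein manifold. Let it wrap any three independent combinations of the five commuting spatial rotations. The torus acting on $X_5$ has a circle orbit. At the centre of $AdS_5$ and on this circle, $k\ge2$. The radial homotopy formula gives an invariant analytic four-form potential nearby. By Theorem~3, {\it none} of these cosmologies is integrable. The usual planar models wrap translations, which vanish nowhere, so they are not affected.

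For the membranes of Theorem~2, the evolution can be found by quadratures. For a Hopf membrane at the centre of $AdS_4\times S^7$, the area element is
\[
\det G=-\frac1{T^2}\sum_l\frac{\PP(x_l)}{\Theta'(x_l)},
\]
with $x_l(\tau)$ given by (\ref{abel}). For generic windings, all four radii of the sphere evolve, and the curve has genus three.

Our negative results concern complete sets of meromorphic integrals. They do not exclude particular exact solutions, such as those of \cite{B1,B2}, or integrals which are merely smooth. We have not treated D-branes with nonzero worldvolume flux, or points at which a wrapped vector acts as a boost.

\end{document}
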